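# The p-ranks of Ext(G,ℤ) up to the first measurable cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Strüngmann determined the possible groups $\operatorname{Ext}(G,\mathbb Z)$, for torsion-free $G$, assuming $V=L$ and that there is no weakly compact cardinal. We remove the second assumption. We also prove their realization theorem at singular cardinals from GCH alone, up to the first measurable cardinal, and show that this bound is optimal. CH alone implies that every cardinal below the first measurable is the $p$-rank of some $\operatorname{Ext}(G,\mathbb Z)$.

## 1. Introduction

All groups are abelian. If $G$ is torsion-free, then $\operatorname{Ext}(G,\mathbb Z)$ is divisible, so it is determined by its torsion-free rank $r_0(G)$ and its $p$-ranks $r_p(G)$. For infinite $G$ these are at most $2^{|G|}$. Let $D_p(G)$ consist of the reductions mod $p$ of the homomorphisms $G\to\mathbb Z$. Then
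$$r_p(G)=\dim_{\mathbb F_p}\operatorname{Hom}(G,\mathbb F_p)/D_p(G).\tag{1}$$

Let $\mathfrak m$ be the first measurable cardinal, or $\infty$ if there is none. Call an infinite cardinal *exceptional* if it is weakly compact or a strong limit of countable cofinality. This includes $\aleph_0$.

### Previous results

We use two known restrictions.

* **(R1)** (Hiller–Huber–Shelah [7]; see [4, XII.4].) Assume $V=L$. Let $G$ be torsion-free and not free, and let $\mu$ be the least cardinality of a subgroup $B$ with $G/B$ free. Then $r_0(G)=2^\mu$.
* **(R2)** If $\lambda$ is exceptional, no torsion-free $G$ of cardinality $\lambda$ has $r_p(G)=\lambda$. This is due to C. U. Jensen for $\aleph_0$ [4, XII.4], Grossberg–Shelah [6] for singular $\lambda$, and Sageev–Shelah [11] for weakly compact $\lambda$.

In the other direction, groups with $|G|=\lambda$, $r_0(G)=2^\lambda$ and prescribed $p$-ranks, each either at most $\lambda$ or equal to $2^\lambda$, have been constructed in three cases:

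* $\lambda=\aleph_1$, under CH (Sageev–Shelah [12]; see also Eklof–Huber [3]);
* $\lambda$ regular, uncountable and below the first weakly compact cardinal, under $V=L$ (Mekler–Rosłanowski–Shelah [9]);
* $\lambda$ singular of uncountable cofinality and below the first weakly compact cardinal, under $V=L$ (Shelah–Strüngmann [15]).

These are the strongest such realization theorems I know of. Some hypothesis beyond ZFC is needed: relative to a supercompact cardinal, it is consistent that every infinite $p$-rank has the form $2^\mu$ [16]. Shelah [13, §5] obtained further restrictions for groups whose cardinality has measurable cofinality, and at strong limit cardinals above a strongly compact cardinal.

### New results

**Theorem A (CH).** *Let $\aleph_1\le\lambda<\mathfrak m$. For each prime $p$, let $\nu_p$ be a cardinal satisfying one of the following:*

* *(a) $\nu_p\le 2^\mu\le\lambda$ for some infinite $\mu$;*
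* *(b) $\nu_p=2^\mu$ for some infinite $\mu\le\lambda$;*
* *(c) $\nu_p=\lambda$ is singular of uncountable cofinality, and $2^\mu=\mu^+$ for a club of cardinals $\mu<\lambda$;*
* *(d) $\nu_p=\lambda$ is inaccessible but not weakly compact, and $V=L$.*

*Then there is an $\aleph_1$-free group $G$ with $|G|=\lambda$, $r_0(G)=2^\lambda$, and $r_p(G)=\nu_p$ for all $p$.*

**Theorem B (GCH).** *Let $\aleph_1\le\lambda<\mathfrak m$. If $\lambda$ is inaccessible and not weakly compact, assume also $V=L$. A sequence $(\nu_p)$ equals $(r_p(G))$ for a torsion-free $G$ of cardinality $\lambda$ if and only if, for every $p$,*
$$\nu_p\le\lambda^+,\qquad\text{and }\nu_p\ne\lambda\text{ if $\lambda$ is exceptional.}$$
*The group can be chosen $\aleph_1$-free with $r_0(G)=2^\lambda$.*

For singular $\lambda$ of uncountable cofinality, this is the main theorem of [15], with $V=L$ weakened to GCH and the first weakly compact cardinal replaced by the first measurable. In $L$ we obtain a classification with no restriction on large cardinals.

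**Theorem C ($V=L$).** *Let $\lambda$ be any infinite cardinal. A nonzero group $\mathbb Q^{(\nu_0)}\oplus\bigoplus_p\mathbb Z(p^\infty)^{(\nu_p)}$ is isomorphic to $\operatorname{Ext}(G,\mathbb Z)$ for a torsion-free $G$ of cardinality $\lambda$ if and only if there is an infinite $\mu\le\lambda$ such that $\nu_0=\mu^+$ and, for every $p$,*
$$\nu_p\le\mu^+,\qquad\text{and }\nu_p\neq\mu\text{ if $\mu$ is exceptional.}$$

Neither restriction in Theorem B can be dropped.

**Theorem D.**

1. *Let $\kappa$ be measurable with $2^\kappa=\kappa^+$. Let $\nu\ge\kappa$ be a strong limit cardinal with $\operatorname{cf}\nu\le\kappa$. Then no torsion-free group, of any cardinality, has $r_p(G)=\nu$.*
2. *Let $\lambda$ be inaccessible. After adding $\lambda^+$ Cohen subsets of $\lambda$, no torsion-free group of cardinality $\lambda$ has $r_p(G)=\lambda$.*

Thus, **under GCH, every cardinal is a $p$-rank if and only if there is no measurable cardinal.** If GCH holds and $\mathfrak m$ exists, then $\mathfrak m$ is the least cardinal that is not a $p$-rank. The conclusion of [15] then fails at $\mathfrak m^{+\omega_1}$, the first singular cardinal of uncountable cofinality above $\mathfrak m$. The forcing in D(2) preserves GCH, so the theorem of [9] at the first inaccessible does not follow from GCH.

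The groups of [9] are almost free; we claim only $\aleph_1$-freeness. Our proofs do not use the constructions of [9] or [15]. Instead, we glue together groups of size at most $\aleph_1$ to reduce the problem to one about definable subgroups of $\mathbb Z^\lambda$ (Theorem 3.3).

## 2. The building blocks

Let $\widehat{\mathbb Z}=\varprojlim\mathbb Z/m\mathbb Z$. Put $E=\widehat{\mathbb Z}/\mathbb Z$, $P=\mathbb Z^\omega$, $F=\mathbb Z^{(\omega)}$, and
$$S=\{z\in P:\text{each }m\ge1\text{ divides all but finitely many }z(n)\}.$$
Both $E$ and $\bar S=S/F$ are $\mathbb Q$-vector spaces. For $z\in S$ and $x\in P$, let
$$\langle z,x\rangle=\sum_nz(n)x(n)\in\widehat{\mathbb Z}.$$
This induces a biadditive pairing $[\ ,\ ]:\bar S\times P\to E$, which is $\mathbb Q$-linear in the first variable. For $Y\subseteq\bar S$, write $Y^\perp=\{x\in P:[Y,x]=0\}$.

We repeatedly use the following observation. Suppose $F_0\subseteq G$, where $F_0$ is free and $G/F_0$ is torsion-free and divisible. A homomorphism $G\to\widehat{\mathbb Z}$ is determined by its restriction to $F_0$, since $\widehat{\mathbb Z}$ is reduced. Also $G/pG=F_0/pF_0$. Let $F_0^*=\operatorname{Hom}(F_0,\mathbb Z)$, and let $N\subseteq F_0^*$ consist of the maps that extend to homomorphisms $G\to\mathbb Z$. Then (1) gives
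$$r_p(G)=\dim F_0^*/(N+pF_0^*).\tag{2}$$

**Lemma 2.1.** *If $Y\subseteq\bar S$ is a countable subspace, every linear map $\psi:Y\to E$ has the form $[\,\cdot\,,x]$ for some $x\in P$.*

*Proof.* The preimage $B\subseteq S$ of $Y$ is a countable subgroup of $\mathbb Z^\omega$, so it is free by the Baer–Specker theorem [5, §19]. Lift the composite $B\to Y\to E$ to $\tilde\psi:B\to\widehat{\mathbb Z}$. Since $\tilde\psi(F)\subseteq\mathbb Z$, there is $x\in P$ with $\tilde\psi=\langle\cdot,x\rangle$ on $F$. The equality then holds on $B$. ∎

**Lemma 2.2.** *Let $D$ be a countable group with $F\subseteq D\subseteq P$. Suppose $g\in P$ and $mg\notin D$ for all $m\geq1$. Then uncountably many $y\in\bar S$ satisfy $[y,D]=0$ and $[y,g]\ne0$.*

*Proof.* Enumerate $D=\{d_i:i<\omega\}$. As a functional on $\mathbb Q^{(\omega)}$, $g$ is not in the span of $d_0,\dots,d_n$. So there is $a_n\in F$ with $\langle a_n,d_i\rangle=0$ for $i\le n$ and $b_n:=\langle a_n,g\rangle\ne0$. Since $D$ contains the coordinate functionals, each coordinate is nonzero in only finitely many $a_n$.

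Choose positive integers $k_n$ with $n!\,b_n\mid k_n$ and $2k_n\mid k_{n+1}$. For $\varepsilon\in\{0,1\}^\omega$, form the coordinatewise finite sum
$$z_\varepsilon=\sum_n\varepsilon_n(k_n/b_n)a_n.$$
Modulo any $m\geq 1$, only finitely many summands are nonzero. Hence $z_\varepsilon\in S$, and its pairings can be computed term by term. In particular, $\langle z_\varepsilon,d_i\rangle\in\mathbb Z$ and $\langle z_\varepsilon,g\rangle=\sum_n\varepsilon_nk_n$.

If $\varepsilon$ and $\varepsilon'$ first differ at $n$, the latter sums differ modulo $k_{n+1}$. So these sums represent uncountably many elements of $E$. ∎

In particular, $\bar S$ is uncountable. The next argument is a CH diagonalization of a kind going back to Chase [2]; compare [3, 12].

**Proposition 2.3 (CH).** *Let $U\subseteq E^\omega$ be any $\mathbb Q$-subspace. There are a subspace $Y\subseteq\bar S$ and elements $z_n\in\bar S$ $(n<\omega)$, linearly independent modulo $Y$, such that the map $\delta:P\to E^\omega$, $\delta(x)=([z_n,x])_n$, satisfies*
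$$\delta(Y^\perp)=U,\qquad (Y^\perp\cap\ker\delta)+mP=P\quad(m\ge1).$$

*Proof.* Fix linearly independent $z_n\in\bar S$, with span $W$. By CH, enumerate $P\times\{1,2,\dots\}\times U$ as $(g_\alpha,m_\alpha,u_\alpha)_{\alpha<\omega_1}$. We construct increasing continuous chains of countable subspaces $Y_\alpha\subseteq\bar S$ and countable subgroups $D_\alpha\subseteq P$ such that
$$Y_\alpha\cap W=0,\qquad [Y_\alpha,D_\alpha]=0,\qquad\delta(D_\alpha)\subseteq U.$$
Start with $Y_0=0$ and $D_0=F$.

If $\delta(g_\alpha)\in U$, put $Y_{\alpha+1}=Y_\alpha$. Otherwise no positive multiple of $g_\alpha$ lies in $D_\alpha$, because $U$ is a subspace. Lemma 2.2 then gives $y\notin Y_\alpha+W$ with $[y,D_\alpha]=0$ and $[y,g_\alpha]\ne0$. Put $Y_{\alpha+1}=Y_\alpha+\mathbb Qy$.

Next apply Lemma 2.1 to $Y_{\alpha+1}\oplus W$. It gives $x'\in P$ with
$$[y,x']=-[y,g_\alpha]/m_\alpha\quad(y\in Y_{\alpha+1}),\qquad \delta(x')=(u_\alpha-\delta(g_\alpha))/m_\alpha.$$
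Then $x_\alpha=g_\alpha+m_\alpha x'$ lies in $Y_{\alpha+1}^\perp$, and $\delta(x_\alpha)=u_\alpha$. Put $D_{\alpha+1}=D_\alpha+\mathbb Zx_\alpha$.

Let $Y=\bigcup_\alpha Y_\alpha$. The first half of each step ensures $\delta(Y^\perp)\subseteq U$. All the $x_\alpha$ lie in $Y^\perp$. So for each triple $(g,m,u)$ there is $x\in Y^\perp\cap(g+mP)$ with $\delta(x)=u$. Both assertions follow. ∎

We record a known consequence.

**Corollary 2.4 (CH).** *There is an $\aleph_1$-free group $A$ of cardinality $\aleph_1$ such that $\operatorname{Ext}(A,\mathbb Z)$ is nonzero and torsion-free.*

*Proof.* Take $U=0$, and let $A\subseteq S$ be the preimage of $Y$. By (2), with $N=Y^\perp$, every $r_p(A)$ is zero. The space $Y$ is uncountable, since otherwise Lemma 2.1 would give $\delta(Y^\perp)=E^\omega$. Thus $|\operatorname{Ext}(Y,\mathbb Z)|=2^{\aleph_1}>|P|$. The exact sequence $P\to\operatorname{Ext}(Y,\mathbb Z)\to\operatorname{Ext}(A,\mathbb Z)$ shows that $\operatorname{Ext}(A,\mathbb Z)\ne0$. ∎

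## 3. The transfer theorem

Throughout this section, $\lambda=\lambda^{\aleph_0}$ is infinite. Powers of the discrete space $\mathbb Z$ carry the product topology. For $|J|\le\lambda$, call $X\subseteq\mathbb Z^J$ *$\lambda$-analytic* if it is the projection of a closed set $C\subseteq\mathbb Z^\Gamma$, where $J\subseteq\Gamma$ and $|\Gamma|\le\lambda$.

We first describe the span of such a set by linear conditions, each involving countably many variables.

**Lemma 3.1.** *Let $X\subseteq\mathbb Z^J$ be $\lambda$-analytic. There are an infinite set $\Omega\supseteq J$ with $|\Omega|\le\lambda$ and a subspace $\Lambda\subseteq\mathbb Q^\Omega$ such that:*

1. *$\Lambda|J=\operatorname{span}_{\mathbb Q}X$;*
2. *if $v\in\mathbb Q^\Omega$ and $v|a\in\Lambda|a$ for all countable $a\subseteq\Omega$, then $v\in\Lambda$.*

*Proof.* Take $C$ and $\Gamma$ as in the definition, with $\Gamma\neq\emptyset$. Let $\Omega$ be the disjoint union of $J$ and the countable sets $\mathbb Z^s$, for finite $s\subseteq\Gamma$. For $c\in C$, define $v_c\in\mathbb Q^\Omega$ as follows. For $j\in J$, let $v_c(j)=c(j)$. For $\sigma\in\mathbb Z^s$, let $v_c(\sigma)=1$ if $\sigma=c|s$, and $v_c(\sigma)=0$ otherwise. Let $\Lambda$ be the span of the $v_c$. Assertion 1 is clear.

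Let $v$ be as in assertion 2. Each set $T_s=\{\sigma\in\mathbb Z^s:v(\sigma)\ne0\}$ is a finite subset of $C|s$. For finite $s\subseteq t$, $\sigma\in\mathbb Z^s$ and $j\in J$, we have
$$v(\sigma)=\sum_{\tau\in\mathbb Z^t,\ \tau|s=\sigma}v(\tau),\qquad v(j)=\sum_{\tau\in\mathbb Z^{\{j\}}}\tau(j)v(\tau).\tag{3}$$
Indeed, each of these statements holds for all members of $\Lambda$ and involves only countably many coordinates.

The numbers $|T_s|$ are bounded. Otherwise choose $s_k$ with $|T_{s_k}|\to\infty$. Then $v$ agrees with no finite combination of the $v_c$ on the countable set $\bigcup_k\mathbb Z^{s_k}$.

Choose $s_*$ with $n=|T_{s_*}|$ maximal. By (3), every member of $T_s$ extends to a member of $T_t$ when $s\subseteq t$. So for $s_*\subseteq s\subseteq t$, restriction is a bijection $T_t\to T_s$ preserving the values of $v$. There are therefore $c_1,\dots,c_n\in\mathbb Z^\Gamma$ and rationals $q_1,\dots,q_n$ such that, for all finite $t\supseteq s_*$,
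$$T_t=\{c_1|t,\dots,c_n|t\},\qquad v(c_k|t)=q_k.$$
Since $C$ is closed, each $c_k$ belongs to $C$. By (3), $v=\sum_kq_kv_{c_k}$. ∎

**Proposition 3.2 (CH).** *Let $K$ be a pure subgroup of $\mathbb Z^J$ generated by a $\lambda$-analytic set. There is a torsion-free $G$ with $|G|\le\lambda$ and*
$$r_p(G)=\dim\mathbb Z^J/(K+p\mathbb Z^J)\quad\text{for all }p.$$
*If no nonzero $y\in E^{(J)}$ satisfies $\sum_jw_jy_j=0$ for all $w\in K$, then $G$ is $\aleph_1$-free.*

*Proof.* Apply Lemma 3.1 to the generating set. By purity, $K=\mathbb Z^J\cap(\Lambda|J)$. Fix $0\ne\pi\in E$, and let $\mathcal A$ be the set of countably infinite subsets of $\Omega$. Thus $|\mathcal A|\le\lambda$.

For each $a\in\mathcal A$, apply Proposition 2.3 to
$$U_a=\{(v(t)\pi)_{t\in a}:v\in\Lambda\}\subseteq E^a.$$
Use separate copies $F_a,S_a,P_a$ of $F,S,P$. We obtain $Y_a\subseteq\bar S_a$, elements $z_{a,t}\in\bar S_a$ for $t\in a$, and a map $\delta_a:P_a\to E^a$. Put
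$$F_0=\mathbb Z^{(J)}\oplus\bigoplus_aF_a\ \subseteq\ H=\widehat{\mathbb Z}^{(J)}\oplus\bigoplus_aS_a.$$
Let $R$ be the subspace of $H/F_0=E^{(J)}\oplus\bigoplus_a\bar S_a$ spanned by

* the spaces $Y_a$;
* the elements $z_{a,t}-z_{b,t}$, for $t\in a\cap b$;
* the elements $\pi e_j-z_{a,j}$, for $j\in a\cap J$, where $e_j$ is the $j$th unit vector.

Let $G\subseteq H$ be the preimage of $R$. It is torsion-free, and $|G|\le\lambda$.

An element $(w,(x_a))$ of $F_0^*=\mathbb Z^J\times\prod_aP_a$ extends to $H\to\widehat{\mathbb Z}$ by
$$(h,(s_a))\longmapsto\sum_jw_jh_j+\sum_a\langle s_a,x_a\rangle.$$
By uniqueness of extensions, it belongs to the group $N$ of (2) exactly when the induced map $H/F_0\to E$ vanishes on $R$. This means that

* $x_a\in Y_a^\perp$ for every $a$;
* the functions $\delta_a(x_a)$ agree on overlaps;
* $\delta_a(x_a)(j)=w_j\pi$ for $j\in a\cap J$.

If these conditions hold, the functions $\delta_a(x_a)\in U_a$ glue to a function $v\pi$ with $v\in\mathbb Q^\Omega$. Lemma 3.1 gives $v\in\Lambda$, so $w=v|J\in K$. Conversely, any $w\in K$ extends to some $v\in\Lambda$, and we may choose $x_a\in Y_a^\perp$ with $\delta_a(x_a)=(v|a)\pi$. Hence the projection of $N$ to $\mathbb Z^J$ is exactly $K$.

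Moreover, $N$ contains $0\times\prod_a(Y_a^\perp\cap\ker\delta_a)$. By Proposition 2.3, $N+pF_0^*$ therefore contains $0\times\prod_aP_a$. It follows that
$$F_0^*/(N+pF_0^*)\cong\mathbb Z^J/(K+p\mathbb Z^J),$$
and (2) gives the formula for $r_p(G)$.

Finally, any $y\in R\cap E^{(J)}$ is annihilated by $N$, and hence by $K$. The additional hypothesis thus gives $G\cap\widehat{\mathbb Z}^{(J)}=\mathbb Z^{(J)}$. So the projection $G\to\bigoplus_aS_a$ has free kernel and $\aleph_1$-free image. This makes $G$ $\aleph_1$-free. ∎

A subgroup $K\subseteq\mathbb Z^I$ is *$p$-pure* if $K\cap p\mathbb Z^I=pK$.

**Theorem 3.3 (CH).** *For infinite $\lambda=\lambda^{\aleph_0}$, a prime $p$ and a cardinal $\nu$, the following are equivalent.*

1. *Some torsion-free $G$ with $|G|\le\lambda$ has $r_p(G)=\nu$.*
2. *For some $I$ with $|I|\le\lambda$, there is a $p$-pure $K\subseteq\mathbb Z^I$, generated by a $\lambda$-analytic set, with $\dim\mathbb Z^I/(K+p\mathbb Z^I)=\nu$.*
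3. *Some $\aleph_1$-free $G$ with $|G|\le\lambda$ has $r_p(G)=\nu$ and $r_q(G)=0$ for all primes $q\ne p$.*

*Proof.* The implication 3⇒1 is trivial.

1⇒2. Choose $I\subseteq G$ representing a basis of $G/pG$. Let $K$ be the projection to $\mathbb Z^I$ of the closed set $\operatorname{Hom}(G,\mathbb Z)\subseteq\mathbb Z^G$. A homomorphism whose values on $I$ are divisible by $p$ is itself divisible by $p$. So $K$ is $p$-pure, and (1) gives the dimension.

2⇒3. Let $X\ne\emptyset$ be a $\lambda$-analytic generating set of $K$. Write $\mathbb Z_p$ for the $p$-adic integers, and let $M$ be the $\mathbb Z_p$-span of $K$ in $\mathbb Z_p^I$. Since $M=K+pM$ and $K$ is $p$-pure, we have $M\cap p\mathbb Z_p^I=pM$. Thus $Q=\mathbb Z_p^I/M$ is torsion-free, $\dim Q/pQ=\nu$, and $qQ=Q$ for primes $q\ne p$.

The map $\theta_0:\mathbb Z^\omega\to\mathbb Z_p$, $u\mapsto\sum_nu_np^n$, is continuous and onto. Let $\theta:\mathbb Z^{I\times\omega}\to\mathbb Z_p^I$ be its $I$th power, and put $K'=\theta^{-1}(M)$. Then $\mathbb Z^{I\times\omega}/K'\cong Q$, so $K'$ is pure. It is generated by
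$$\{w:\ \theta(w)=\theta_0(u)x\text{ for some }u\in\mathbb Z^\omega,\ x\in X\}.$$
This set is $\lambda$-analytic, because the displayed equation is a closed condition on $(w,u,x)$.

The group $K'$ contains every $pe_{i,n}-e_{i,n+1}$. So if $y\in E^{(I\times\omega)}$ is annihilated by $K'$, then $y_{i,n+1}=py_{i,n}$ for all $i,n$. Since $y$ has finite support and $E$ is torsion-free, $y=0$. Now apply Proposition 3.2 to $K'$. ∎

Identify the set $\mathbb F_p$ with $\{0,\dots,p-1\}\subseteq\mathbb Z$. A linearly independent subset of $\mathbb F_p^I$ then generates a $p$-pure subgroup of $\mathbb Z^I$. We obtain:

**Corollary 3.4 (CH).** *If $B\subseteq\mathbb F_p^I$ is linearly independent and $\lambda$-analytic, then Theorem 3.3(3) holds with $\nu=\dim(\mathbb F_p^I/\operatorname{span}B)$.*

## 4. A supply of analytic sets

The first lemma belongs to the classical theory of closed discrete subsets of powers of $\mathbb N$, developed by Łoś, Mycielski, Mrówka and Juhász (see [8, 10]). We include a proof.

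**Lemma 4.1.** *Let $\aleph_0<\lambda<\mathfrak m$. Suppose that $\lambda=2^\mu$ for some $\mu$, or that $\lambda$ is a strong limit that is not weakly compact. Then $\mathbb Z^\lambda$ has a closed discrete subset of cardinality $\lambda$.*

*Proof.* We find a set $X$ of size $\lambda$ and at most $\lambda$ maps $d:X\to Y_d$, with $2^{|Y_d|+\aleph_0}\le\lambda$, such that:

$(*)$ if every $d$ is almost everywhere constant for an ultrafilter on $X$, then that ultrafilter is principal.

If $\lambda=2^\mu$, take $X=\{0,1\}^\mu$. For $y\in X$, let $d_y(x)$ be the first coordinate at which $x$ and $y$ differ, with $d_y(y)=\mu$. Given an ultrafilter, let $y$ be its coordinatewise limit. The only possible almost everywhere value of $d_y$ is $\mu$, which proves $(*)$.

If $\lambda$ is a singular strong limit, take $X=\lambda$ and a cofinal sequence $(\lambda_\alpha)_{\alpha<\operatorname{cf}\lambda}$. Use the map $x\mapsto\min\{\alpha:x<\lambda_\alpha\}$ and the maps $x\mapsto\min(x,\lambda_\alpha)$. Then $(*)$ is immediate.

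If $\lambda$ is inaccessible and not weakly compact, let $X$ be a $\lambda$-Aronszajn tree. Let $d_\alpha$ send each node above level $\alpha$ to its predecessor on that level, and fix the other nodes. For a nonprincipal ultrafilter, almost everywhere values of all the $d_\alpha$ would form a cofinal branch. So $(*)$ holds.

Now let $\Phi$ consist of all the maps $f\circ d$ with $f:Y_d\to\mathbb Z$. Then $|\Phi|\le\lambda$. Consider the evaluation map $e:X\to\mathbb Z^\Phi$.

Suppose that every neighbourhood of some point has infinite preimage under $e$. Then $e$ converges along a nonprincipal ultrafilter $\mathcal W$, so every $f\circ d$ is almost everywhere constant. Each $d_*\mathcal W$ is therefore countably complete, and hence principal, because $|Y_d|<\mathfrak m$. This contradicts $(*)$. Thus $e$ is finite-to-one and has closed discrete image. ∎

Below, "$\Sigma_1$" means $\Sigma_1$-definable over $(H(\lambda^+),\in)$ with parameters.

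**Lemma 4.2.** *Suppose $\lambda=\lambda^{\aleph_0}$ is infinite and $\mathbb Z^\lambda$ has a closed discrete subset of size $\lambda$. The following sets are $\lambda$-analytic:*

1. *every $X\subseteq\mathbb Z^I$ with $|X|,|I|\le\lambda$;*
2. *every $\Sigma_1$ set $X\subseteq\mathbb F_p^\lambda$.*

*Proof.* Every discrete space of size at most $\lambda$ embeds as a closed subset of $\mathbb Z^\lambda$. So in the definition of $\lambda$-analytic, the auxiliary coordinates may range over such spaces. For assertion 1, use the graph of the inclusion of the discrete space $X$ in $\mathbb Z^I$.

For assertion 2, suppose $X$ is defined by $\exists w\,\varphi(w,x,z)$, where $\varphi$ is $\Delta_0$. Fix a transitive set $T$ of size $\lambda$ with $z\in T$ and $\lambda\times p\subseteq T$. Fix $T'\supseteq T$ with $|T'\setminus T|=\lambda$. Then $x\in\mathbb F_p^\lambda$ belongs to $X$ if and only if there are $a\in T'$ and a binary relation $\lhd$ on $T'$ such that:

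* $\lhd$ is well-founded;
* for $s\in T'$ and $t\in T$, we have $s\lhd t\iff s\in t$, and $s\lhd a\iff s\in x$;
* $(T',\lhd)$ satisfies extensionality and $\exists w\,\varphi(w,a,z)$.

For the forward direction, copy a suitable transitive set containing $T\cup\{x,w\}$ onto $T'$, fixing $T$. For the converse, the Mostowski collapse fixes $T$ pointwise and sends $a$ to $x$.

Use the following auxiliary coordinates: the element $a$; the truth values of $s\lhd t$; the values of Skolem functions for a prenex form of the third condition; and, for each $(s_n)\in(T')^\omega$, an integer $n$ for which $s_{n+1}\lhd s_n$ fails. There are $\lambda$ coordinates, each with at most $\lambda$ values. Any violation of the requirements is witnessed by finitely many of these coordinates and of the coordinates of $x$. So the solutions form a closed set projecting onto $X$. ∎

Call a well-order $\prec$ of $\mathbb F_p^\lambda$ *good* if each set $I(x)=\{y:y\prec x\}$ has size at most $\lambda$ and the function $x\mapsto I(x)$ is $\Sigma_1$. If $V=L$, the canonical well-order is good for every infinite $\lambda$, by condensation.

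**Lemma 4.3.** *If $\mathbb F_p^\lambda$ has a good well-order, then it has a linearly independent $\Sigma_1$ subset whose span has codimension $\lambda$.*

*Proof.* The set
$$B=\{x:x\notin\operatorname{span}(\mathbb F_p^{(\lambda)}\cup I(x))\}$$
is a basis of a complement of $\mathbb F_p^{(\lambda)}$. It is $\Sigma_1$, since both $x\mapsto I(x)$ and the operation of taking the span of a set of size at most $\lambda$ are $\Sigma_1$ functions. ∎

Definable well-orders at singular cardinals of uncountable cofinality appear in Shelah [14]. We need the following precise form. The counting argument is the one used in elementary proofs of Silver's theorem [1].

**Lemma 4.4.** *Suppose $\aleph_0<\kappa=\operatorname{cf}\lambda<\lambda$, and $2^\mu=\mu^+$ for a club of cardinals $\mu<\lambda$. Then $\mathbb F_p^\lambda$ has a good well-order.*

*Proof.* Note that $\lambda$ is a strong limit. Fix a continuous increasing cofinal sequence $(\lambda_\alpha)_{\alpha<\kappa}$ of infinite cardinals with $2^{\lambda_\alpha}=\lambda_\alpha^+$. Fix well-orders $<_\alpha$ of $\mathbb F_p^{\lambda_\alpha}$ of type $\lambda_\alpha^+$, and surjections
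$$e_{\alpha,u}:\lambda_\alpha\to\{v:v\le_\alpha u\}.$$
For $x\in\mathbb F_p^\lambda$, write $x_\alpha=x|\lambda_\alpha$ and put
$$R(x)=\{y\in\mathbb F_p^\lambda:y_\alpha\le_\alpha x_\alpha\text{ for stationarily many }\alpha\}.$$

Let $\mathcal C$ consist of the functions $t$, defined on a stationary subset of $\kappa$, such that $t(\alpha)<\lambda_\alpha$ and the range of $t$ is bounded in $\lambda$. Then $|\mathcal C|\le\lambda$. We claim that
$$R(x)=\mathbb F_p^\lambda\cap\Big\{\bigcup_{\alpha\in\operatorname{dom}t}e_{\alpha,x_\alpha}(t(\alpha)):t\in\mathcal C\Big\}.\tag{4}$$
The inclusion $\supseteq$ is clear. If $y\in R(x)$, write $y_\alpha=e_{\alpha,x_\alpha}(t(\alpha))$ on a stationary set of limit ordinals. By continuity and Fodor's lemma, $t$ is bounded on a stationary subset. This proves (4). Thus $|R(x)|\le\lambda$, and $x\mapsto R(x)$ is $\Sigma_1$.

Write $y<^*x$ if $y_\alpha<_\alpha x_\alpha$ on a club. This relation is well-founded, since $\kappa>\aleph_0$. Let $\rho$ be its rank function. If $y\notin R(x)$, then $x<^*y$. Therefore
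$$\rho(y)\le\rho(x)\ \Longrightarrow\ y\in R(x).\tag{5}$$

Each level $N_\xi=\{x:\rho(x)=\xi\}$ has size at most $2^\kappa$. Otherwise, take distinct $x^\zeta\in N_\xi$ for $\zeta<(2^\kappa)^+$. By (5), each pair $\zeta<\zeta'$ can be coloured by an $\alpha<\kappa$ with $x^{\zeta'}_\alpha<_\alpha x^\zeta_\alpha$. The Erdős–Rado theorem then gives an infinite descending sequence in some $<_\alpha$.

For $x\in N_\xi$, put
$$c_x(\alpha)=\operatorname{otp}\big(\{y_\alpha:y\in N_\xi,\ y_\alpha<_\alpha x_\alpha\},<_\alpha\big).$$
The map $x\mapsto c_x$ is injective on each level. Its values lie in the set of functions $\kappa\to(2^\kappa)^+$, which has size less than $\lambda$. Fix a well-order of that set, and order $\mathbb F_p^\lambda$ lexicographically by $(\rho(x),c_x)$. This is a well-order, and $I(x)\subseteq R(x)$ by (5).

It remains to check definability. All the fixed objects, together with the club filter on $\kappa$, form a parameter in $H(\lambda^+)$. The set $R(x)$ is downward closed under $<^*$, so $\rho|R(x)$ is the rank function of $(R(x),<^*)$. By (5), $R(x)$ contains all levels up to and including that of $x$. Hence $I(x)$ is obtained from $x$, $R(x)$ and the parameter by bounded set operations, taking a rank function, and taking order types. These operations are $\Sigma_1$. ∎

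## 5. Proofs of Theorems A, B and C

**Proof of Theorem A.** For each $p$, we find an $\aleph_1$-free $G_p$ of size at most $\lambda$ with $r_p(G_p)=\nu_p$ and $r_q(G_p)=0$ for all primes $q\ne p$.

In case (a), the space $\mathbb F_p^\mu$ has dimension $2^\mu$. Choose a linearly independent subset whose span has codimension $\nu_p$. By Lemmas 4.1 and 4.2(1), this subset is $2^\mu$-analytic. Apply Corollary 3.4 at the cardinal $2^\mu$.

In case (b), first use case (a) to obtain such a group of size at most $\aleph_1$ with $r_p=1$. Take the direct sum of $\mu$ copies. Since $\operatorname{Ext}(-,\mathbb Z)$ turns sums into products, the resulting $p$-rank is $\dim\mathbb F_p^\mu=2^\mu$, and the other $q$-ranks remain zero.

In cases (c) and (d), $\lambda$ is a strong limit of uncountable cofinality, so $\lambda^{\aleph_0}=\lambda$. There is a good well-order of $\mathbb F_p^\lambda$, by Lemma 4.4 or by $V=L$. Lemma 4.3 gives an independent $\Sigma_1$ set whose span has codimension $\lambda$. This set is $\lambda$-analytic by Lemmas 4.1 and 4.2(2). Apply Corollary 3.4.

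With $A$ as in Corollary 2.4, put
$$G=A^{(\lambda)}\oplus\bigoplus_pG_p.$$
This group is $\aleph_1$-free of cardinality $\lambda$, and
$$\operatorname{Ext}(G,\mathbb Z)\cong\operatorname{Ext}(A,\mathbb Z)^\lambda\times\prod_p\operatorname{Ext}(G_p,\mathbb Z).$$
The first factor is torsion-free and contains $\mathbb Q^\lambda$. Hence $r_0(G)=2^\lambda$ and $r_p(G)=\nu_p$ for all $p$. ∎

**Proof of Theorem B.** Necessity follows from (R2) and the bound $r_p(G)\le2^\lambda$. For sufficiency, apply Theorem A. Under GCH, case (a) covers $\nu_p<\lambda$, and also $\nu_p=\lambda$ when $\lambda$ is a successor. Case (b) covers $\nu_p=\lambda^+$. Cases (c) and (d) cover $\nu_p=\lambda$ when $\lambda$ is a non-exceptional limit cardinal. ∎

**Proof of Theorem C.** Suppose $\operatorname{Ext}(G,\mathbb Z)\ne0$, and take $B$ and $\mu$ as in (R1). Then $\mu$ is infinite, $r_0(G)=\mu^+$, and $\operatorname{Ext}(G,\mathbb Z)\cong\operatorname{Ext}(B,\mathbb Z)$. The conditions on the $p$-ranks follow from $|B|=\mu$ and (R2).

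Conversely, it suffices to realize the invariants by a group of size $\mu$, since we may then add $\mathbb Z^{(\lambda)}$. In $L$, GCH holds and there are no measurable cardinals. So Theorem B handles every uncountable $\mu$. For $\mu=\aleph_0$, take
$$\mathbb Q\oplus\bigoplus_p\mathbb Z_{(p)}^{(n_p)},\qquad n_p=\min(\nu_p,\aleph_0),$$
where $\mathbb Z_{(p)}$ is the localization at $p$. This group has no nonzero homomorphism to $\mathbb Z$, so (1) and (R1) give the required invariants. ∎

## 6. Proof of Theorem D

Let $\mathcal U$ be a normal measure on $\kappa$. Every sequence $(x_\alpha)_{\alpha<\kappa}$ in $\mathbb F_p^I$ has a coordinatewise $\mathcal U$-limit. Call a subspace *$\mathcal U$-closed* if it is closed under these limits.

**Lemma 6.1.** *Assume $2^\kappa=\kappa^+$. Let $I$ be any set and $\tau\le\kappa$. If $\mathbb F_p^I$ is the union of an increasing chain $(D_\xi)_{\xi<\tau}$ of $\mathcal U$-closed subspaces, then some $D_\xi$ has index less than $\kappa$.*

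*Proof.* Call $Y\subseteq I$ *$\xi$-null* if $D_\xi$ contains every vector supported in $Y$. Call $Y$ *null* if it is $\xi$-null for some $\xi$. A union of two null sets is null.

*Step 1. For every $c:I\to\kappa$, there is $\beta<\kappa$ such that $\{i:c(i)\ge\beta\}$ is null.*

Let $B_\beta$ be the space of vectors supported in $\{i:c(i)\ge\beta\}$. If there are $d_\beta\in D_\xi\cap(x+B_\beta)$ for all $\beta<\kappa$, then $x=\lim_{\mathcal U}d_\beta\in D_\xi$. So for each $x\notin D_\xi$, some coset $x+B_\beta$ misses $D_\xi$.

Suppose no $D_\xi$ contains any $B_\beta$. Then every coset $x+B_\beta$ contains a coset of the same form that misses $D_\xi$. By regularity of $\kappa$, we can choose a decreasing sequence of cosets $x_\xi+B_{\beta_\xi}$, for $\xi<\tau$, with the $\xi$th missing $D_\xi$. These cosets prescribe compatible partial functions on $I$, so they have a common point. That point lies in no $D_\xi$, a contradiction.

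*Step 2. For every $c:I\to\kappa^+$, there is $\eta<\kappa^+$ such that $\{i:c(i)\ge\eta\}$ is null.*

We use an Ulam matrix, as in the Kunen–Prikry argument for indecomposable ultrafilters. Fix injections $e_\gamma:\gamma\to\kappa$ for $\gamma<\kappa^+$. For $\eta<\kappa^+$, let $c_\eta(i)=e_{c(i)}(\eta)$ if $c(i)>\eta$, and let $c_\eta(i)=0$ otherwise. By Step 1, some set $Y_\eta=\{i:c_\eta(i)\ge\beta_\eta\}$ is $\xi_\eta$-null.

Choose distinct $\eta_\alpha$, for $\alpha<\kappa$, with the same pair $(\beta_{\eta_\alpha},\xi_{\eta_\alpha})=(\beta,\xi)$. Take $\eta<\kappa^+$ above all of them. If $c(i)\ge\eta$, the values $c_{\eta_\alpha}(i)$ are distinct, so $i\in Y_{\eta_\alpha}$ for all but fewer than $\kappa$ many $\alpha$. Hence any $x$ supported in $\{i:c(i)\ge\eta\}$ is the $\mathcal U$-limit of the vectors $x\cdot1_{Y_{\eta_\alpha}}\in D_\xi$. So $x\in D_\xi$.

*Step 3.* Suppose every $D_\xi$ has index at least $\kappa$. For each $\xi$, choose vectors $x^\xi_\alpha$, for $\alpha<\kappa$, in distinct cosets of $D_\xi$. Subtracting their limit, we may assume that their $\mathcal U$-limit is zero. By normality, for every $i\in I$,
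$$A_i=\{\alpha<\kappa:x_\alpha^\xi(i)=0\text{ for all }\xi<\min(\alpha,\tau)\}\in\mathcal U.$$

Since $|\mathcal U|=\kappa^+$, Step 2 shows that, off a null set, $i\mapsto A_i$ takes at most $\kappa$ values. Let $A\in\mathcal U$ be a diagonal intersection of these values. Off that null set, $A\setminus A_i$ is bounded in $\kappa$. Applying Step 1 to the bounds, we obtain $\beta<\kappa$, $\xi<\tau$ and a $\xi$-null set $Y$ such that
$$A\setminus\beta\subseteq A_i\quad\text{for all }i\notin Y.$$
For every $\alpha\in A$ above $\beta$ and $\xi$, the vector $x^\xi_\alpha$ is supported in $Y$, and so belongs to $D_\xi$. This contradicts the choice of distinct cosets. ∎

**Proof of Theorem D(1).** Suppose $r_p(G)=\nu$. Use a basis of $G/pG$ to identify $\operatorname{Hom}(G,\mathbb F_p)$ with $\mathbb F_p^I$. The subspace $D=D_p(G)$ is $\mathcal U$-closed: by countable completeness, a $\kappa$-sequence of homomorphisms $G\to\mathbb Z$ has a pointwise $\mathcal U$-limit, which is again a homomorphism.

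The least $\mathcal U$-closed subspace containing a given set of size less than $\nu$ also has size less than $\nu$. For $\nu=\kappa$, this holds because every subspace of size less than $\kappa$ is $\mathcal U$-closed. For $\nu>\kappa$, it holds because $\theta^\kappa<\nu$ for all $\theta<\nu$.

A complement of $D$ has size $\nu$. It is therefore covered by an increasing chain $(T_\xi)_{\xi<\operatorname{cf}\nu}$ of $\mathcal U$-closed subspaces of size less than $\nu$. The subspaces $D+T_\xi$ are $\mathcal U$-closed, since limits are additive. They cover $\mathbb F_p^I$, and each has index $\nu$. This contradicts Lemma 6.1. ∎

**Proof of Theorem D(2).** The forcing is $<\lambda$-closed and has the $\lambda^+$-chain condition, and $\lambda$ remains inaccessible. Suppose that in the extension $G$ is torsion-free, has underlying set $\lambda$, and satisfies $r_p(G)=\lambda$. Then $\dim G/pG=\lambda$, since otherwise (1) would give $r_p(G)<\lambda$. Fix a basis of $G/pG$ and write
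$$\operatorname{Hom}(G,\mathbb F_p)=\mathbb F_p^\lambda=D_p(G)\oplus T,\qquad |T|=\lambda.$$

By the chain condition, $G$, the basis and $T$ lie in an intermediate model $W$ generated by $\lambda$ of the Cohen subsets. The full extension is $W[g]$, where $g$ is generic for the partial functions $\lambda^+\times\lambda\to\mathbb F_p$ of size less than $\lambda$.

Let $c\in\mathbb F_p^\lambda$ be row $0$ of the generic function. There is $t\in T$ with $c-t\in D_p(G)$, and some condition $q\in g$ forces this. Choose $\beta<\lambda$ above all coordinates used by $q$ in row $0$.

Suppose $y\in T$ and $y|\beta=0$. Adding $y$ to row $0$ is an automorphism of the forcing that belongs to $W$ and fixes $q$. It carries $g$ to a generic filter containing $q$ and giving the same extension. Hence $c+y-t\in D_p(G)$, and so $y\in D_p(G)\cap T=0$.

Thus restriction embeds $T$ in $\mathbb F_p^\beta$, which has size less than $\lambda$. This is a contradiction. ∎
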